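\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}

\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Mixed Needlets at Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mixed needlets of Geller and Marinucci (2010) represent a spin $s$ function on the sphere by scalar coefficients. For fixed $s$, they are known to characterize the Besov spaces with $p\geq 1$ and positive smoothness. We extend this characterization to all Besov and Triebel--Lizorkin spaces, with any real smoothness and $0<p,q\leq\infty$, and we find the exact order of its constants in the spin. The order is $|s|^{|2/p-1|}$ for Besov spaces and $|s|^{\max\{|2/p-1|,|2/q-1|\}}$ for Triebel--Lizorkin spaces. We then determine, for every Besov space, the least order that an isotropic tight needlet system with scalar coefficients can have. For $p\geq 2/3$ it is $|s|^{|1/p-1/2|}$, and it is attained by inserting explicit phases in the window.

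\begin{itemize}
\item Keywords and phrases: Spin Spherical Harmonics, Mixed Needlets, Besov Spaces, Triebel--Lizorkin Spaces, Localization, Complex Riesz Transform
\item AMS Classification: 42C40, 42B35, 42B25, 33C55
\end{itemize}
\end{abstract}

\section{Introduction and motivations}

Spin functions, introduced by Newman and Penrose \cite{np}, are sections of line bundles over the sphere. They model the polarization of the Cosmic Microwave Background and the shear produced by gravitational lensing, both of spin two; more generally, spin $s$ functions describe symmetric trace-free tensor fields of rank $|s|$. The value of a spin function depends on a choice of frame, so it is usual to convert it into a pair of scalar fields, the $E$ and $M$ (or $B$) modes. This conversion is not local; see \cite{zal,rh} for its real-space kernel and for the freedom one has in modifying it.

Scalar needlets, and the description of Besov and Triebel--Lizorkin spaces that they provide, are due to Narcowich, Petrushev and Ward \cite{npw1,npw2}. Spin needlets were constructed in \cite{gelmar} and related to Besov spaces in \cite{bkmp}. Geller and Marinucci \cite{mixed} then introduced \emph{mixed needlets}, whose coefficients are scalars and separate the two modes. Their main theorem says that these coefficients characterize the spin Besov spaces $B^{pq}_{r;s}$ for $p\geq1$ and $q,r>0$; it is the basis of the regression results in \cite{dgm}. In these works the spin is fixed, and the constants depend on it in an unspecified way. Diverging spin has since been studied for random fields \cite{lmrs}. In the plane, the counterpart of the conversion is the $s$-th power of the complex Riesz transform. Its $L^p$ norm, $1<p<\infty$, has order $|s|^{|2/p-1|}$, by Dragi\v{c}evi\'c, Petermichl and Volberg \cite{dpv} and Carbonaro, Dragi\v{c}evi\'c and Kova\v{c} \cite{cdk}. We know of no corresponding result on the sphere.

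The aim of this paper is to give the theorem of \cite{mixed} its full range and the right dependence on the spin. Theorem \ref{main} covers all Besov and Triebel--Lizorkin spaces. It shows that the best constants in both directions of the norm equivalence have order $|s|^{|2/p-1|}$ in the first case and $|s|^{\max\{|2/p-1|,|2/q-1|\}}$ in the second, with no logarithmic loss. For one fixed spin the wider range would be within reach of standard methods; the main work lies in the dependence on $s$. It is then natural to ask whether some other isotropic system with scalar coefficients has constants independent of $s$. Theorem \ref{opt} shows that none does when $p\neq2$, and finds the optimal order for every Besov space. For $p\geq2/3$ it is the square root of the order for mixed needlets.

Several of our tools are borrowed. We use finite propagation speed as in \cite{cgt}, the maximal inequalities of Peetre \cite{peetre} and Fefferman and Stein \cite{fs}, and the stopping time of Frazier and Jawerth \cite{fj}. The splitting of scales in our endpoint estimate is similar in spirit to \cite{prs}, and the example showing the role of $q$ adapts the random construction of Christ and Seeger \cite{cs}. The optimal phases come from a discrete WKB ansatz.

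The paper is organized as follows. Section 2 collects kernel estimates for spin functions. Section 3 recalls mixed needlets and proves their localization uniformly in the spin. Section 4 contains the characterization of function spaces, and Section 5 treats general isotropic systems. Section 6 lists some questions left open.

\section{Spin functions}

\subsection{Some Definitions}

We use the conventions of \cite{gelmar,mixed}. Throughout, $s\geq1$ is an integer: negative spins reduce to positive ones by conjugation, and $s=0$ is the scalar theory. The letter $\sigma$ stands for $0$ or $s$. The modulus of a spin $\sigma$ function is an ordinary function on $\mathbb S^2$. The harmonics $Y_{lm,\sigma}$, $l\geq\sigma$, $|m|\leq l$, form an orthonormal basis of $L^2_\sigma$, with $Y_{lm,0}=Y_{lm}$ and
\begin{equation}\label{basic}
\Delta_\sigma Y_{lm,\sigma}=e_{l\sigma}Y_{lm,\sigma},\qquad e_{l\sigma}=(l-\sigma)(l+\sigma+1),\qquad \sum_m|Y_{lm,\sigma}(x)|^2=\frac{2l+1}{4\pi}.
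\end{equation}
A distribution is a series in these harmonics with polynomially bounded coefficients. We let $V_\sigma(\mu)$ be the span of the $Y_{lm,\sigma}$ with $e_{l\sigma}\leq\mu^2$. The map $U:Y_{lm}\mapsto Y_{lm,s}$, $l\geq s$, is an isometry and commutes with rotations.

We write $|x-y|$ for the distance in $\mathbb R^3$, and put
\[
W_\mu g(x)=\int_{\mathbb S^2}\mu^2(1+\mu|x-y|)^{-5}g(y)\,dy .
\]
Projecting radially the dyadic squares on the faces of $[-1,1]^3$, we obtain nested partitions $\D_j$, $j\geq0$, of $\mathbb S^2$ into \emph{cells} of diameter $\approx2^{-j}$ and area $\approx4^{-j}$.

The constants implied by $\lesssim$ and $\approx$ may depend on $p,q,r$, on auxiliary exponents, and on the window and cubature constants of Section 3. \emph{They never depend on the spin or on the frequency.}

\begin{lemma}\label{same}
Let $\mu^2\geq(1+\sigma)/8$.

(a) For even $\varphi$ in a bounded subset of $C_c^\infty(\mathbb R)$ and every $N$, the kernel of $\varphi(\sqrt{\Delta_\sigma}/\mu)$ has modulus $\lesssim\mu^2(1+\mu|x-y|)^{-N}$.

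(b) If $G\in V_\sigma(\mu)$ and $0<t\leq1$, then
\[
G^\natural(x):=\sup_y|G(y)|(1+\mu|x-y|)^{-5/t}\lesssim\big(W_\mu|G|^t(x)\big)^{1/t}.
\]
\end{lemma}

\begin{proof}
We have $\sum_{l=\sigma}^L(2l+1)=e_{L\sigma}+L+\sigma+1$, and hence
\begin{equation}\label{count}
\sum_{l:\,e_{l\sigma}\leq M^2}(2l+1)\lesssim M^2\qquad\text{for }M\geq\mu .
\end{equation}
By (\ref{basic}), if $|\varphi(\zeta)|\leq(1+|\zeta|)^{-3}$ then the kernel is $O(\mu^2)$. This proves (a) when $R=\mu|x-y|\leq2$. Otherwise write $\varphi=\varphi_1+\varphi_2$, with both terms even, $\widehat\varphi_1$ supported in $[-R/2,R/2]$ and $|\varphi_2(\zeta)|\lesssim R^{-N}(1+|\zeta|)^{-3}$. The operator $\Delta_\sigma\geq0$ differs from the connection Laplacian by a constant, so its wave equation has propagation speed one. Thus $\varphi_1$ contributes nothing at $(x,y)$, and (a) follows.

For (b), apply (a) with $\varphi=1$ on $[-1,1]$, so that the kernel reproduces $G$. This gives
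\[
G^\natural(x)\lesssim\int\mu^2(1+\mu|x-z|)^{-5/t}|G(z)|\,dz\leq G^\natural(x)^{1-t}\,W_\mu|G|^t(x),
\]
and $G^\natural(x)$ is finite.
\end{proof}

\subsection{Spin-Changing Kernels}

For a finitely supported sequence $h(l)$, $l\geq s$, let $T_h$ be the operator with kernel
\[
T_h(x,y)=\sum_lh(l)\sum_mY_{lm,s}(x)\overline{Y_{lm}(y)} .
\]
Its norm on $L^2$ is $\sup|h|$. Let $\theta$ be the angle between $x$ and $y$, and recall that $Y_{lm,s}=\{(l-s)!/(l+s)!\}^{1/2}\eth^sY_{lm}$. Applying $\eth^s$ to the addition formula in polar coordinates about $y$, we see that $T_h(x,y)$ equals a unimodular factor, independent of $h$, times
\[
K_h(\theta)=\sum_l\frac{2l+1}{4\pi}h(l)d_l(\theta),\qquad d_l(\theta)=\sqrt{\frac{(l-s)!}{(l+s)!}}\,\sin^s\theta\;P_l^{(s)}(\cos\theta).
\]
Here $P_l^{(s)}$ is the $s$-th derivative of the Legendre polynomial. Norms of $K_h$ are taken with respect to $2\pi\sin\theta\,d\theta$, so that $\|K_h\|_2^2=\sum_l\frac{2l+1}{4\pi}|h(l)|^2$.

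Put $\omega(l)=\sqrt{l^2-s^2}$. The recurrences for associated Legendre functions \cite[\S14.10]{dlmf} read
\begin{align*}
(2l+1)\cos\theta\,d_l&=\omega(l+1)d_{l+1}+\omega(l)d_{l-1},\\
(2l+1)\sin\theta\,d_l'&=l\,\omega(l+1)d_{l+1}-(l+1)\omega(l)d_{l-1}.
\end{align*}
Consequently $\cos\theta\,K_h=K_{\Gamma h}$ and $\sin\theta\,K_h'=K_{\Gamma'h}$, where
\begin{align}
(2l+1)\Gamma h(l)&=\omega(l)h(l-1)+\omega(l+1)h(l+1),\label{rec1}\\
(2l+1)\Gamma'h(l)&=(l-1)\omega(l)h(l-1)-(l+2)\omega(l+1)h(l+1).\label{rec2}
\end{align}

\begin{lemma}\label{sup}
Let $|h|\leq1$ be supported in $s\leq l\leq L$. Then

(a) $|K_h(\theta)|\lesssim L^22^{-s}$ whenever $\sin\theta\leq s/(5L)$;

(b) $\|K_h\|_\infty\lesssim L^2s^{-1/2}$.
\end{lemma}

\begin{proof}
On $[-1,1]$ we have $|P_l^{(s)}|\leq P_l^{(s)}(1)=(l+s)!/\{2^ss!(l-s)!\}$. Also $(l+s)!/(l-s)!\leq(l+\frac12)^{2s}$ and $s!\geq(s/e)^s$. Hence $|d_l(\theta)|\leq\{e(l+\frac12)\sin\theta/(2s)\}^s$, which gives (a).

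For (b), let $|K_h|$ be largest at $\theta^*$. By (a) we may assume $\sin\theta^*>s/(5L)$. Since $K_h$ is a trigonometric polynomial of degree at most $L$, Bernstein's inequality gives $|K_h|\geq\|K_h\|_\infty/2$ within $1/(2L)$ of $\theta^*$. Integrating on the side of $\theta^*$ that faces the equator, we get $\|K_h\|_\infty^2\,s/L^2\lesssim\|K_h\|_2^2\lesssim L^2$.
\end{proof}

\section{Mixed needlets}

We recall the construction of \cite{mixed}, with dilation parameter $2$. Fix a smooth window $b\geq0$, supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}b^2(\zeta/2^j)=1$ for $\zeta>0$. Let $j_0\geq0$ be the largest integer with $4^{j_0+1}\leq e_{s+1,s}=2s+2$; note that $4^{j_0}>(s+1)/8$. Put
\[
b_j(l)=b(\sqrt{e_{ls}}/2^j)\quad(j>j_0),\qquad b_{j_0}(l)=\mathbf 1_{\{l=s\}} .
\]
Then $\sum_{j\geq j_0}b_j(l)^2=1$ for all $l\geq s$. The level $j_0$ accounts for the null space of $\Delta_s$, which is discarded in \cite{mixed}.

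Let $L_j\approx s+2^j$ be the largest $l$ with $e_{ls}\leq4^{j+1}$. By \cite{npw1} there is a cubature formula exact in degree $2L_j$, with nodes $\xi_{jk}$ and weights $\lambda_{jk}\approx L_j^{-2}$, such that the caps $B_{jk}$ of centre $\xi_{jk}$ and radius $c/L_j$ are disjoint for each $j$. With $T_j=T_{b_j}$, the \emph{mixed needlets} and their analysis and synthesis operators are
\[
\psi_{jk}=\sqrt{\lambda_{jk}}\,T_j(\cdot,\xi_{jk}),\qquad (\A F)_{jk}=\langle F,\psi_{jk}\rangle=\sqrt{\lambda_{jk}}\,T_j^*F(\xi_{jk}),\qquad \Sy c=\sum_{j,k}c_{jk}\psi_{jk}.
\]
Let $\Lambda_j$ be the multiplier $b_j(l)$ on spin $s$ functions. The cubature formula gives $\sum_k(\A F)_{jk}\psi_{jk}=\Lambda_j^2F$. Thus the system is a tight frame, and $\Sy\A F=F$ for every distribution $F$. We measure the coefficients of level $j$ through the function
\[
c_j^\flat=\sum_k\lambda_{jk}^{-1/2}|c_{jk}|\mathbf 1_{B_{jk}},\qquad \|c_j^\flat\|_p\approx L_j^{1-2/p}\|(c_{jk})_k\|_{\ell^p}.
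\]

\subsection{Localization}

For fixed spin, $\psi_{jk}$ is localized at scale $2^{-j}$ by \cite{mixed}. Uniformly in the spin, the correct scale is
\[
\rho_j=s2^{-j},
\]
and the height is smaller by a factor $s$.

\begin{lemma}\label{loc}
For every $N$ there is $C_0\geq16$ such that, whenever $2^j\geq C_0s$,
\begin{equation}\label{locest}
|T_j(x,y)|\lesssim\frac{4^j}{s}\Big(1+\frac{|x-y|}{\rho_j}\Big)^{-2N},
\end{equation}
and the operator with kernel $|x-y|^{2N}T_j(x,y)$ has norm $\lesssim\rho_j^{2N}$ on $L^2$.
\end{lemma}

\begin{proof}
Call $h$ a symbol if it is a smooth function of $l$, supported in $[2^{j-2},2^{j+2}]$, with $|h^{(n)}|\lesssim_n2^{-jn}$ for all $n$. For large $C_0$, $b_j$ is a symbol whose support stays at distance more than $N+1$ from the ends of this interval.

We first claim that $\|K_h\|_\infty\lesssim4^j/s$ for every symbol. The right side of (\ref{rec2}) is $O(2^j)$, because $(l-1)\omega(l)-(l+2)\omega(l+1)=O(2^j)$ and $h(l+1)-h(l-1)=O(2^{-j})$. Hence $\Gamma'h=O(1)$, and both $K_h$ and $\sin\theta\,K_h'$ have $L^2$ norm $O(2^j)$. Therefore
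\[
\sin^2\theta\,|K_h(\theta)|^2\leq2\int_0^\pi\big(|K_h|^2+|K_h|\,|\sin\vartheta\,K_h'|\big)\sin\vartheta\,d\vartheta\lesssim4^j .
\]
This proves the claim when $\sin\theta\geq s/(5\cdot2^{j+2})$. Lemma \ref{sup}(a) covers the other angles.

Next put $v(l)=l-\omega(l)=s^2/(l+\omega(l))$. By (\ref{rec1}),
\begin{align*}
(2l+1)(I-\Gamma)h(l)={}&l\{h(l)-h(l-1)\}-(l+1)\{h(l+1)-h(l)\}\\
&+v(l)h(l-1)+v(l+1)h(l+1).
\end{align*}
The first line is a second difference, equal to $2^{-j}$ times a symbol. The second line is $s^22^{-j}$ times a symbol. So $(I-\Gamma)^Nb_j$ is $\rho_j^{2N}$ times a symbol. Since $|x-y|^2=2(1-\cos\theta)$, the kernel $|x-y|^{2N}T_j(x,y)$ is that of $2^NT_{(I-\Gamma)^Nb_j}$. Both assertions follow.
\end{proof}

From now on $N$ is fixed and large in terms of $p$ and $q$. A level $j$ is \emph{high} if $2^j\geq C_0s$, and \emph{low} otherwise.

\begin{corollary}\label{norms}
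For high $j$ and $0<p\leq\infty$, $\;\|\psi_{jk}\|_p\approx s^{2/p-1}2^{j(1-2/p)}$.
\end{corollary}

\begin{proof}
The upper bounds come from (\ref{locest}). As $\|\psi_{jk}\|_2\approx1$, the lower bounds follow from them by H\"older's inequality.
\end{proof}

\subsection{Estimates at a Single Level}

\begin{lemma}\label{one}
Let $j\geq j_0$, and let $|h|\leq1$ be supported where $e_{ls}\leq4^{j+1}$. For $G\in V_s(2^{j+2})$ and arbitrary numbers $c_{jk}$, put
\[
\beta_{jk}=\sqrt{\lambda_{jk}}\,T_h^*G(\xi_{jk}),\qquad H=\sum_kc_{jk}\sqrt{\lambda_{jk}}\,T_h(\cdot,\xi_{jk}).
\]
If $1\leq p\leq\infty$, then
\[
\|\beta_j^\flat\|_p\lesssim\|K_h\|_1^{|2/p-1|}\|G\|_p,\qquad \|H\|_p\lesssim\|K_h\|_1^{|2/p-1|}\|c_j^\flat\|_p .
\]
If $0<p\leq1$, then
\[
\|\beta_j^\flat\|_p\lesssim2^{j(2/p-2)}\|K_h\|_p\|G\|_p,\qquad \|H\|_p\lesssim L_j^{2/p-2}\|K_h\|_p\|c_j^\flat\|_p .
\]
\end{lemma}

\begin{proof}
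The scalar function $T_h^*G$ has degree at most $L_j$. So Lemma \ref{same}(b), with $t=\min(1,p)$, gives $\|\beta_j^\flat\|_p\lesssim\|T_h^*G\|_p$. For $p\geq1$, the first bound now follows, for all $G\in L^p_s$, by interpolating between $L^2$ and $L^1$ or $L^\infty$. The second bound is its dual.

Let $p\leq1$. The bound for $H$ follows from the $p$-triangle inequality. Moreover
\[
|T_h^*G(x)|^p\lesssim4^{-jp}\sum_{Q\in\D_j}\sup_{y\in Q}|T_h(y,x)|^p\,\sup_Q|G|^p .
\]
Lemma \ref{same}(b), applied to $T_h(\cdot,x)$ and to $G$, gives $\int\sup_{y\in Q}|T_h(y,x)|^pdx\lesssim\|K_h\|_p^p$ and $\sum_Q\sup_Q|G|^p\lesssim4^j\|G\|_p^p$. This proves the remaining bound.
\end{proof}

\section{Spin Besov and Triebel--Lizorkin Spaces and their Characterization}

Let $0<p,q\leq\infty$. We measure sequences $(g_j)_{j\geq0}$ of functions in a quasi-norm $\X$; entries that are not defined are zero. In the \emph{Besov case} $\X=\ell^q(L^p)$. In the \emph{Triebel--Lizorkin case} $\X=L^p(\ell^q)$, except that for $p=\infty$, $q<\infty$ we use the Carleson condition of \cite{fj}:
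\begin{equation}\label{carl}
\|(g_j)\|_\X=\max\Big\{\sup_j\|g_j\|_\infty,\ \sup_{i\geq0}\sup_{P\in\D_i}\Big(\frac1{|P|}\int_P\sum_{j\geq i}|g_j|^q\Big)^{1/q}\Big\}.
\end{equation}
The first term is redundant when $g_j$ is band-limited at frequency $2^j$. When $p=q$ the two cases coincide, and we count this as the Besov case.

\begin{definition}
For $r\in\mathbb R$, the spin Besov or Triebel--Lizorkin space $X$ and its sequence space $X^\flat$ are defined by
\[
\|F\|_X=\|(2^{jr}\Lambda_jF)\|_\X,\qquad \|c\|_{X^\flat}=\|(2^{jr}c_j^\flat)\|_\X .
\]
\end{definition}

For $p\geq1$ and $r>0$, the Besov space is the space $B^{pq}_{r;s}$ of \cite{bkmp,mixed}. Indeed, that space is characterized there by the same norm with $\Lambda_j^2$ in place of $\Lambda_j$, and the two versions are equivalent by (P1) below. For fixed $s$, the Besov sequence norm is equivalent to the one in \cite{mixed}. The following result therefore contains the main theorem of that paper.

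\begin{theorem}\label{main}
Let $r\in\mathbb R$ and $0<p,q\leq\infty$. Put
\[
\gamma=\Big|\frac2p-1\Big|\ \text{ in the Besov case},\qquad \gamma=\max\Big\{\Big|\frac2p-1\Big|,\Big|\frac2q-1\Big|\Big\}\ \text{ in the Triebel--Lizorkin case}.
\]
A spin $s$ distribution $F$ belongs to $X$ if and only if $\A F\in X^\flat$. Moreover, uniformly in $s\geq1$,
\[
\sup_{F\neq0}\frac{\|\A F\|_{X^\flat}}{\|F\|_X}\ \approx\ \sup_{F\neq0}\frac{\|F\|_X}{\|\A F\|_{X^\flat}}\ \approx\ \sup_{c\neq0}\frac{\|\Sy c\|_X}{\|c\|_{X^\flat}}\ \approx\ s^\gamma .
\]
\end{theorem}

The proof occupies the rest of this section.

\subsection{Maximal Inequalities}

Put $\tau=\min(1,p,q)$. Then $\|\cdot\|_\X^\tau$ is subadditive, the shifts $j\mapsto j\pm1$ are bounded on $\X$, and a sequence with a single nonzero entry $g_j$ has norm $\approx\|g_j\|_p$. Fix $0<t<\tau$ and let $M_jg=(W_{2^j}|g|^t)^{1/t}$. We have
\begin{equation}\label{FS}
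\|(M_jg_j)\|_\X\lesssim\|(g_j)\|_\X .
\end{equation}
For $\ell^q(L^p)$ and $L^p(\ell^q)$ this follows from the Hardy--Littlewood and Fefferman--Stein inequalities \cite{fs}. For (\ref{carl}), use $(M_jg)^q\lesssim W_{2^j}|g|^q$ and the bound $W_{2^j}\mathbf 1_P\lesssim(1+2^i\operatorname{dist}(\cdot,P))^{-3}$, valid for $P\in\D_i$ and $j\geq i$.

Call operators $\Phi_j$ \emph{standard} if $|\Phi_j(x,y)|\lesssim_n4^j(1+2^j|x-y|)^{-n}$ for all $n$. By Lemma \ref{same}(a), the $\Lambda_j$, $j\geq j_0$, are standard. For high $j$, so are the scalar multipliers $\Lambda_j^0$ with symbol $b_j(l)$: take $\varphi(\zeta)=b(\sqrt{\zeta^2-s(s+1)4^{-j}})$. Write
\[
g_j^*=\sum_{Q\in\D_j}\big(\sup_Q|g_j|\big)\mathbf 1_Q .
\]
We shall use two consequences of (\ref{FS}).

\begin{itemize}
\item[(P1)] Let $G_j\in V_\sigma(8\cdot2^j)$, $j\geq j_0$. Then $(G_j^*)$, $(\Phi_jG_j)$ for standard $\Phi_j$, and $(\sum_k|G_j(\xi_{jk})|\mathbf 1_{B_{jk}})$ all have $\X$-norm $\lesssim\|(G_j)\|_\X$. Indeed, their entries are $\lesssim G_j^\natural\lesssim M_jG_j$ by Lemma \ref{same}(b).
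\item[(P2)] For high $j$ and standard $\Phi_j$, the sequence $(\sum_kc_{jk}\sqrt{\lambda_{jk}}\,\Phi_j(\cdot,\xi_{jk}))$ has $\X$-norm $\lesssim\|(c_j^\flat)\|_\X$. Indeed, its entries are $\lesssim M_jc_j^\flat$, because $\ell^t\subset\ell^1$.
\end{itemize}

\subsection{A Vector-Valued Inequality}

Define $u\in(0,2]$ by $\gamma=2/u-1$. Let $u'$ be its conjugate exponent, with $u'=\infty$ if $u\leq1$. Then $u\leq p\leq u'$, and in the Triebel--Lizorkin case also $u\leq q\leq u'$.

\begin{lemma}\label{model}
Let $S\geq1$ and $\varrho_j=S2^{-j}$. For $j\geq0$ with $\varrho_j\leq8$, let $R_j$ be integral operators such that
\[
R_j(x,y)=0\ \text{ for }|x-y|>\varrho_j,\qquad |R_j(x,y)|\leq4^j/S,\qquad \|R_j\|_{L^2\to L^2}\leq1 .
\]
Then, uniformly in $S$,
\[
\|(R_jg_j)\|_\X\lesssim S^\gamma\|(g_j^*)\|_\X ,
\]
except possibly in the Triebel--Lizorkin case with $2<p=u'<\infty$.
\end{lemma}

\begin{proof}
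We may assume that the $g_j$ are bounded and that only finitely many are nonzero. Write $c_Q=\sup_Q|g_j|$ for $Q\in\D_j$. Let $\mathcal P_j$ be a partition into cells of diameter $\approx\varrho_j$, and let $P^+$ be the $\varrho_j$-neighbourhood of $P\in\mathcal P_j$.

\smallskip
\emph{Step 1: the Besov case, and $L^v(\ell^q)$ for $u<v<u'$, $u\leq q\leq u'$.} With a large absolute constant $C$, put
\[
E_jg(x)=\Big(\varrho_j^{-2}\int_{|x-y|\leq C\varrho_j}|g(y)|^u\,dy\Big)^{1/u}.
\]
These operators are uniformly bounded on $L^v$ for $u\leq v\leq\infty$. The map $(g_j)\mapsto(E_jg_j)$ is bounded on $L^v(\ell^q)$ for $u<v<\infty$ and $u\leq q\leq\infty$. For $q>u$ this is the Fefferman--Stein inequality. For $q=u$, pair $\sum_j(E_jg_j)^u$ with a function in $L^{(v/u)'}$ and use the scalar maximal theorem.

If $u\leq1$, summing over the cells $Q\in\D_j$ within $\varrho_j$ of $x$ gives
\[
|R_jg_j(x)|\lesssim S^{-1}\sum c_Q\leq S^{-1}\Big(\sum c_Q^u\Big)^{1/u}\lesssim S^{2/u-1}E_jg_j^*(x),
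\]
which suffices. If $1<u\leq2$, interpolation gives $\|R_j\|_{L^u\to L^{u'}}\leq(4^j/S)^\gamma$. Hence
\[
|\langle R_jg,f\rangle|\leq\Big(\frac{4^j}S\Big)^\gamma\sum_{P\in\mathcal P_j}\|g\|_{L^u(P^+)}\|f\|_{L^u(P)}\lesssim\Big(\frac{4^j\varrho_j^2}S\Big)^\gamma\int E_jg\,E_jf=S^\gamma\int E_jg\,E_jf .
\]
The bounds for $E_j$ apply to the given exponents and to their conjugates, so we conclude by duality.

\smallskip
\emph{Step 2: $L^p(\ell^q)$ with $p=u<2$.} Let $G=\|(g_j^*)\|_{\ell^q}$ and $O_\nu=\{G>2^\nu\}$, $\nu\in\mathbb Z$. If $c_Q\neq0$, let $\nu(Q)$ be the largest $\nu$ with $|Q\cap O_\nu|>|Q|/2$. Then $c_Q\leq2^{\nu(Q)+1}$. Let $\mathcal J_\nu$ consist of the maximal cells among those with $\nu(Q)=\nu$, so that $\sum_{J\in\mathcal J_\nu}|J|\leq2|O_\nu|$. Each $Q$ lies in one cell of $\mathcal J_{\nu(Q)}$, say $n(Q)\geq0$ generations above it. Split
\[
g=\sum_{n:\,2^n\leq S}g^{(n)}+\tilde g,
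\]
where $g_j^{(n)}$ is the restriction of $g_j$ to the cells $Q\in\D_j$ with $n(Q)=n$.

We have $|g_j^{(n)}|\leq\sum_{J\in\D_{j-n}}\alpha_J\mathbf 1_J$, where $\alpha_J=\max\{2^{\nu+1}:J\in\mathcal J_\nu\}$, or $0$ if there is no such $\nu$. For $P\in\mathcal P_j$, H\"older's inequality and the $L^2$ bound give
\[
\int_P|R_jg_j^{(n)}|^p\lesssim\varrho_j^{2-p}\|g_j^{(n)}\|_{L^2(P^+)}^p\leq\varrho_j^{2-p}\sum_{J\cap P^+\neq\emptyset}\alpha_J^p|J|^{p/2}.
\]
Each $J$ meets boundedly many $P^+$, and $|J|\approx4^{n-j}$. Summing over $P$ and $j$, we obtain
\[
\sum_j\|R_jg_j^{(n)}\|_p^p\lesssim(S2^{-n})^{2-p}\sum_\nu2^{\nu p}|O_\nu|\lesssim(S2^{-n})^{p\gamma}\|G\|_p^p .
\]
Since $q\geq p$ and $\gamma>0$, the terms $g^{(n)}$ together contribute $\lesssim S^\gamma\|G\|_p$.

For $\tilde g$, fix $v\in(p,2)$ and $m\in\mathbb Z$. Write $\tilde g=g^++g^-$ according to whether $\nu(Q)\geq m$ or $\nu(Q)<m$. If $Q\in\D_j$ has $2^{n(Q)}>S$ and lies in $J\in\mathcal J_{\nu(Q)}$, then $\varrho_j\lesssim\operatorname{diam}J$. So all the $R_jg_j^+$ vanish outside one set of measure $\lesssim\sum_{\nu\geq m}|O_\nu|$. The cells carrying $g^-$ satisfy $|Q\setminus O_m|\geq|Q|/2$, so $(g_j^-)^*\lesssim M_j(g_j^*\mathbf 1_{\{G\leq2^m\}})$. By (\ref{FS}) and Step 1 in $L^v(\ell^q)$,
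\[
\big|\{\|(R_j\tilde g_j)\|_{\ell^q}>S^\gamma2^m\}\big|\lesssim\sum_{\nu\geq m}|O_\nu|+2^{-mv}\int_{\{G\leq2^m\}}G^v .
\]
Multiplying by $2^{mp}$ and summing over $m$, we get $\|(R_j\tilde g_j)\|_{L^p(\ell^q)}\lesssim S^\gamma\|G\|_p$.

\smallskip
\emph{Step 3: the norm (\ref{carl}).} Here $\gamma=\max\{1,|2/q-1|\}$. Assume $\|(g_j^*)\|_\X\leq1$. Then $|g_j|\leq1$ and $|R_jg_j|\lesssim S$. Fix $P\in\D_i$. If $\varrho_j\leq2^{-i}$, the values of $R_jg_j$ on $P$ depend only on $g_j$ in boundedly many cells of $\D_i$. By Step 1 for $\ell^q(L^q)$, these $j$ contribute $\lesssim S^{q\gamma}|P|$ to $\sum_j\int_P|R_jg_j|^q$. For the other $j\geq i$, the $L^2$ bound gives $\int_P|R_jg_j|^2\lesssim\varrho_j^2\approx S^24^{i-j}|P|$. Hence $\int_P|R_jg_j|^q\lesssim S^q2^{(i-j)\min(q,2)}|P|$, and the sum over $j$ is $\lesssim S^q|P|$.
\end{proof}

\begin{lemma}\label{vec}
For all $p,q$, and for $G_j\in V_0(8\cdot2^j)$ with $j$ high,
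\[
\|(T_jG_j)\|_\X\lesssim s^\gamma\|(G_j)\|_\X .
\]
The same holds for $T_j^*$ and $G_j\in V_s(8\cdot2^j)$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\mathbb R^3)$, supported in $|z|\leq1$ and equal to $1$ for $|z|\leq1/2$. Put $\chi_0=\chi$ and $\chi_\nu(z)=\chi(2^{-\nu}z)-\chi(2^{1-\nu}z)$ for $\nu\geq1$. Then $T_j=\sum_\nu T_j^\nu$, where $T_j^\nu$ has kernel $\chi_\nu((x-y)/\rho_j)T_j(x,y)$ and vanishes unless $2^\nu\rho_j\leq8$.

By Fourier inversion, multiplying a kernel by $\varphi((x-y)/R)$, with $\varphi\in C_c^\infty(\mathbb R^3)$, increases its $L^2$ operator norm by at most a factor $C\|\widehat\varphi\|_1$. For $\nu=0$ apply this to $T_j$. For $\nu\geq1$ apply it to $|x-y|^{2N}T_j(x,y)$, with $\varphi(z)=|z|^{-2N}(\chi(z)-\chi(2z))$ and $R=2^\nu\rho_j$. Lemma \ref{loc} then gives $\|T_j^\nu\|_{L^2\to L^2}\lesssim2^{-2N\nu}$ and $|T_j^\nu(x,y)|\lesssim2^{-2N\nu}4^j/s$.

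Thus a fixed multiple of $2^{(2N-1)\nu}T_j^\nu$, and its adjoint, satisfy the hypotheses of Lemma \ref{model} with $S=2^\nu s$. As $2N>\gamma+1$, we may sum over $\nu$. Together with (P1), this proves the lemma outside the excluded case.

In that case $1<p,q<\infty$, and the conjugate pair $(p',q')$ has the same $\gamma$, with $p'=u$. Let $\Phi_j=\varphi(\sqrt{\Delta_s}/2^j)$, with $\varphi$ even, equal to $1$ on $[-4,4]$ and supported in $[-8,8]$. Then $T_j^*=T_j^*\Phi_j$, and $(\Phi_j)$ is bounded on $L^{p'}(\ell^{q'})$ by \cite{fs}. So $(T_j^*)$ has norm $\lesssim s^\gamma$ on all of $L^{p'}(\ell^{q'})$, and the claim for $(T_j)$ follows by duality. The argument for $(T_j^*)$ is symmetric.
\end{proof}

\subsection{The Upper Bounds}

Since $\Sy\A=I$, it suffices to bound $\A$ and $\Sy$. Given $F$ and $c$, put
\[
G_j=\sum_{|i-j|\leq1}\Lambda_i^2F\in V_s(2^{j+2}),\qquad H_j=\sum_kc_{jk}\psi_{jk}.
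\]
At level $j$, the functions $F$ and $G_j$ have the same coefficients. Also $\Lambda_i\Sy c=\Lambda_i\sum_{|j-i|\leq1}H_j$. By (P1),
\begin{equation}\label{reduce}
\|(2^{jr}G_j)\|_\X\lesssim\|F\|_X,\qquad \|\Sy c\|_X\lesssim\|(2^{jr}H_j)\|_\X .
\end{equation}

Consider the high levels. There $(\A F)_{jk}=\sqrt{\lambda_{jk}}\,T_j^*G_j(\xi_{jk})$, and (P1) and Lemma \ref{vec} give the bound $s^\gamma$ for $\A$. Next let $\Phi_j=\varphi(\sqrt{\Delta_0}/2^j)$, with $\varphi$ as in the last paragraph of the preceding proof. Then
\[
H_j=T_j\sum_kc_{jk}\sqrt{\lambda_{jk}}\,\Phi_j(\cdot,\xi_{jk}),
\]
and Lemma \ref{vec} and (P2) give the bound $s^\gamma$ for $\Sy$.

At the low levels we have $L_j\approx s$. By (\ref{count}), $\|K_{b_j}\|_v\lesssim\|K_{b_j}\|_2\lesssim2^j$ for $v\leq2$. Lemma \ref{one} therefore bounds analysis and synthesis at level $j$ by a multiple of
\[
\kappa_j=2^{j|2/p-1|}\quad(p\geq1),\qquad \kappa_j=2^js^{2/p-2}\quad(p\leq1).
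\]
In the Besov case the levels do not interact, and $\kappa_j\lesssim s^\gamma$ is enough. In the Triebel--Lizorkin case the low levels contribute at most a multiple of $(\sum_{j\text{ low}}\kappa_j^\tau)^{1/\tau}$. If $p\neq2$ the sum is geometric, and this is $\lesssim s^{|2/p-1|}$. If $p=2$, then $q\neq2$ and it is $\lesssim(1+\log s)^{1/\tau}\lesssim s^\gamma$. The upper bounds and the characterization are proved.

\subsection{The Lower Bounds}

Let $J$ be a finite set of levels, with gaps at least $3$ and with $j-1$ high for all $j\in J$. Let $F=\sum_{j\in J}2^{-jr}F^j$, where $F^j$ involves only degrees with $2^{j-1}<\sqrt{e_{ls}}<2^{j+1}$, and put $f^j=U^{-1}F^j$. Then
\begin{equation}\label{two}
\|F\|_X\approx\|(F^j)\|_\X,\qquad \|\A F\|_{X^\flat}\approx\|(f^j)\|_\X .
\end{equation}
Indeed, for $|i-j|\leq1$ we have $\Lambda_iF=2^{-jr}\Lambda_iF^j$ and $(\A F)_{ik}=2^{-jr}\sqrt{\lambda_{ik}}\,\Lambda_i^0f^j(\xi_{ik})$, while the other levels vanish. So (P1) gives $\lesssim$ in both relations. The reverse inequalities follow from (P1), (P2) and the identities
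\[
2^{-jr}F^j=\sum_{|i-j|\leq1}\Lambda_i(\Lambda_iF),\qquad 2^{-jr}f^j=\sum_{|i-j|\leq1}\sum_k(\A F)_{ik}\sqrt{\lambda_{ik}}\,\Lambda_i^0(\cdot,\xi_{ik}).
\]

Fix $\sigma\in\{0,s\}$. For $y\in\mathbb S^2$ and a chart at $y$, the coefficients $4^{-j}b_j(l)\overline{Y_{lm,\sigma}(y)}$ define a scalar function and a spin $s$ function, which correspond under $U$. Let $g_{j,y}$ be the one of spin $\sigma$, and $w_{j,y}$ the other. Both have $L^2$ norm $\approx2^{-j}$. By Lemmas \ref{same} and \ref{loc},
\begin{equation}\label{nw}
|g_{j,y}(x)|\lesssim(1+2^j|x-y|)^{-2N},\qquad |w_{j,y}(x)|\lesssim s^{-1}(1+|x-y|/\rho_j)^{-2N}.
\end{equation}
We shall form sequences $(g^j)$ and $(w^j)$, still corresponding under $U$, for which $\|(w^j)\|_\X/\|(g^j)\|_\X$ is $\gtrsim s^\gamma$ or is $\lesssim s^{-\gamma}$. The construction works for both values of $\sigma$. By (\ref{two}), one value then bounds the first supremum in the theorem from below, and the other bounds the second. The third supremum is at least the second.

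\smallskip
\emph{The exponent $|2/p-1|$.} Use one level and one point. As in Corollary \ref{norms}, $\|g_{j,y}\|_p\approx2^{-2j/p}$ and $\|w_{j,y}\|_p\approx s^{2/p-1}2^{-2j/p}$. This settles the Besov case, and the Triebel--Lizorkin case when $\gamma=|2/p-1|$.

\smallskip
\emph{The exponent $|2/q-1|$.} Let $J$ have $s^2$ elements, with gaps larger than $3+\log_2s$. For $j\in J$, let $Z_j$ be a maximal $\rho_j$-separated set, and put
\[
g^j=\sum_{y\in Z_j}\pm g_{j,y},\qquad w^j=\sum_{y\in Z_j}\pm w_{j,y},
\]
with the same signs in both sums. Averaging over the signs shows that they can be chosen so that $\|g^j\|_2^2=\|w^j\|_2^2\gtrsim\rho_j^{-2}4^{-j}=s^{-2}$. By (\ref{nw}),
\begin{equation}\label{sparse}
|w^j|\lesssim s^{-1},\qquad |g^j|\lesssim1,\qquad \int_B|g^j|^{\min(1,q)}\lesssim s^{-2}|B|\quad\text{for caps $B$ of radius }\geq\rho_j .
\end{equation}
It follows that, for some $c>0$, we have $|w^j|\geq c/s$ on a set of measure $\geq c$, and $|g^j|\geq c$ on a set of measure $\geq cs^{-2}$. In particular, on a set of measure $\gtrsim1$, at least a fixed fraction of the $|w^j|$ are $\geq c/s$. Hence
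\[
\|(w^j)\|_\X\approx s^{2/q-1},
\]
and this remains true if each pair $(g^j,w^j)$ is rotated separately.

Let $p<\infty$, and rotate the pairs independently and uniformly. For fixed $x$, the values $|g^j(x)|$ are then independent. The probability that one of them is $\geq c$ is at least $1-(1-c's^{-2})^{s^2}\gtrsim1$. So some choice of rotations has $\|(g^j)\|_\X\gtrsim1$, which settles $q\geq2$. For $q<2$, (\ref{sparse}) gives
\[
\mathbb E\exp\sum_{j\in J}|g^j(x)|^q\leq(1+Cs^{-2})^{s^2}\lesssim1 .
\]
So some choice has $\|(g^j)\|_\X\lesssim1$, which settles $q<2$.

For $p=\infty$ only $q<1$ remains, and no rotations are needed. Let $P\in\D_i$. By (\ref{sparse}), each $j\in J$ with $\rho_j\leq2^{-i}$ contributes $O(s^{-2})$ to the mean in (\ref{carl}). At most one other $j\in J$ has $j\geq i$, and it contributes $O(1)$. Thus $\|(g^j)\|_\X\lesssim1$. The proof of Theorem \ref{main} is complete.\ \rule{0.5em}{0.5em}

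\begin{remark}
The growth in $s$ comes from the passage to scalar coefficients. Spin needlets are $\sqrt{\lambda_{jk}}\,\Lambda_j(\cdot,\xi_{jk})$. For them, (P1) bounds the analysis operator uniformly in $s$. Lemma \ref{same}(a) gives $|H_j|\lesssim W_{2^j}c_j^\flat$, so synthesis is also uniformly bounded on Besov spaces with $p\geq1$. Note too that our examples can be placed at arbitrarily high frequencies. The lower bounds are therefore not caused by the normalization of the low levels.
\end{remark}

\section{Optimal isotropic systems}

By Schur's lemma, a map from spin $s$ functions to scalar functions that commutes with rotations is $U^{-1}$ times a multiplier in $l$. The following class thus contains every tight system obtained by sampling one such map on each frequency band, at the nodes $\xi_{jk}$.

\begin{definition}
An \emph{isotropic system} is a family $\psi_{jk}=\sqrt{\lambda_{jk}}\,T_{h_j}(\cdot,\xi_{jk})$, $j\geq j_0$, with complex multipliers $h_j$ such that $\sum_j|h_j(l)|^2=1$ for $l\geq s$, $h_{j_0}$ is supported at $l=s$, and $h_j$ is supported where $2^{j-1}<\sqrt{e_{ls}}<2^{j+1}$ for $j>j_0$.
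\end{definition}

The cubature formula shows that each such system is a tight frame. We define $\A$ and $\Sy$ as before, so that $\Sy\A=I$.

A mixed needlet is spread over a region of radius $\rho_j$. We now choose phases that concentrate it near a single circle. Let
\[
l_j=\max(s,2^{j-4}),\qquad \theta_j=\arcsin(s/l_j),\qquad \omega_j(l)=\sqrt{l^2\sin^2\theta_j-s^2}\quad(l\geq l_j).
\]
The \emph{focused system} is given by
\begin{equation}\label{phase}
h_j=\varepsilon_jb_j,\qquad \varepsilon_j(l)=\prod_{n=l_j+1}^{l}\frac{n\cos\theta_j+\mathrm i\,\omega_j(n)}{\omega(n)} .
\end{equation}
Every factor has modulus one, and $b_j$ is supported in $l\geq l_j$. So this is an isotropic system.

\begin{lemma}\label{focus}
For the focused system, $j\geq j_0$ and $0<p\leq1$,
\[
\|K_{h_j}\|_p\lesssim2^j\delta_j^{1/p-1/2},\qquad \delta_j=\min(2^{-j},s4^{-j}).
\]
\end{lemma}

\begin{proof}
By (\ref{phase}),
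\begin{align*}
\omega(l)\varepsilon_j(l-1)&=\{l\cos\theta_j-\mathrm i\,\omega_j(l)\}\,\varepsilon_j(l),\\
\omega(l+1)\varepsilon_j(l+1)&=\{(l+1)\cos\theta_j+\mathrm i\,\omega_j(l+1)\}\,\varepsilon_j(l).
\end{align*}
Hence (\ref{rec1}) gives $(\cos\theta-\cos\theta_j)K_{\varepsilon_ja}=K_{\varepsilon_jDa}$, where
\begin{align*}
(2l+1)Da(l)={}&\cos\theta_j\big[(l+1)\{a(l+1)-a(l)\}-l\{a(l)-a(l-1)\}\big]\\
&+\mathrm i\big[\omega_j(l+1)a(l+1)-\omega_j(l)a(l-1)\big].
\end{align*}
We claim that, for each $n$,
\begin{equation}\label{moment}
\|(\cos\theta-\cos\theta_j)^nK_{h_j}\|_2\lesssim2^j\delta_j^n .
\end{equation}
Each application of $D$ enlarges a support by at most one on each side. By (\ref{count}), it is therefore enough to show $|D^nb_j|\lesssim\delta_j^n$. Say that a function has size $A$ at scale $R$ if its $\nu$-th derivative is $O(AR^{-\nu})$ for every $\nu$.

Suppose $2^j>16s$. If $2^j$ is bounded in terms of $n$, then $\delta_j\approx1$ and (\ref{moment}) is trivial. Otherwise all supports stay in $[2^{j-2},2^{j+2}]$. There $b_j$ has size $1$ and $\omega_j(l)=s\sqrt{(l/l_j)^2-1}$ has size $s$, both at scale $2^j$. If $a$ has size $1$, the two brackets have sizes $2^{-j}$ and $s2^{-j}$. So $D$ multiplies sizes by $s4^{-j}=\delta_j$.

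Suppose $2^j\leq16s$. Then $\cos\theta_j=0$, $\omega_j=\omega$, $\delta_j\approx2^{-j}$, and $l\approx s$ on the supports. Put $R=4^j/s\lesssim s$. If $R$ is large in terms of $n$, the supports stay where $l-s\approx R$. There $b_j$ has size $1$ and $\omega$ has size $2^j$, both at scale $R$. So $D$ multiplies sizes by $2^j/(sR)=2^{-j}$. If $R$ is bounded, then $4^j\approx s$ and $\omega\lesssim\sqrt s$ on the supports. So $D$ multiplies supremum norms by $O(s^{-1/2})=O(2^{-j})$.

This proves (\ref{moment}). The lemma follows by H\"older's inequality in the variable $\cos\theta$, with the weight $(1+|\cos\theta-\cos\theta_j|/\delta_j)^n$ and $n>1/p$.
\end{proof}

\begin{theorem}\label{opt}
Let $X$ be the spin $s$ Besov space with $r\in\mathbb R$ and $0<p,q\leq\infty$. Put
\[
\alpha=\Big|\frac1p-\frac12\Big|,\qquad \alpha^*=\max\Big\{\alpha,\ \frac3{2p}-\frac54\Big\},
\]
so that $\alpha^*=\alpha$ for $p\geq2/3$. Every isotropic system satisfies
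\[
\|\A\|_{X\to X^\flat}\gtrsim s^\alpha,\qquad \|\Sy\|_{X^\flat\to X}\gtrsim s^{\alpha^*},
\]
with constants independent of the system. The focused system satisfies both reverse inequalities.
\end{theorem}

\begin{proof}
The reduction (\ref{reduce}) holds for any isotropic system. For the upper bounds it is thus enough to treat one level, by Lemmas \ref{one} and \ref{focus}. Note that $4^j\delta_j\leq s$. If $p\geq1$, then $\|K_{h_j}\|_1\lesssim s^{1/2}$, and both operators have norm $\lesssim s^\alpha$. If $p\leq1$, the analysis constant is $\lesssim(4^j\delta_j)^{1/p-1/2}\leq s^\alpha$. The synthesis constant is $\lesssim L_j^{2/p-2}2^j\delta_j^{1/p-1/2}$. This is $\approx s^\alpha$ for $2^j\geq s$, and $\approx s^{2/p-2}2^{j(3/2-1/p)}$ for $2^j\leq s$. The last expression is monotone in $j$, with orders $s^{3/(2p)-5/4}$ and $s^\alpha$ at the two ends $j=j_0$ and $2^j\approx s$.

For the lower bounds we use three test functions.

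First let $F=g_{j,y}$, with $\sigma=s$ and $j$ large, so that $\|F\|_X\approx2^{jr}2^{-2j/p}$. Its coefficients $\beta=\A F$ lie in the levels $|i-j|\leq1$. Tightness gives $\sum_i\|\beta_i^\flat\|_2^2\approx4^{-j}$. Lemma \ref{sup}(b), applied to $h_ib_j$, gives $\beta_i^\flat\lesssim s^{-1/2}$. By H\"older's inequality, $\|\beta\|_{X^\flat}\gtrsim s^\alpha\|F\|_X$ if $p\leq2$, and $\|\beta\|_{X^\flat}\lesssim s^{-\alpha}\|F\|_X$ if $p\geq2$. Since $F=\Sy\beta$, this bounds $\A$ from below for $p\leq2$, and $\Sy$ for $p\geq2$.

Secondly, $\sum_j|h_j|^2=1$ implies that there are arbitrarily large $j$ with $\|\psi_{jk}\|_2\approx1$. For such $j$, Lemma \ref{sup}(b) gives $\|\psi_{jk}\|_\infty\lesssim2^js^{-1/2}$. Hence $\|\psi_{jk}\|_p\gtrsim s^\alpha2^{j(1-2/p)}$ if $p\leq2$, and $\|\psi_{jk}\|_p\lesssim s^{-\alpha}2^{j(1-2/p)}$ if $p\geq2$. By (\ref{two}), $\|\psi_{jk}\|_X\approx2^{jr}\|\psi_{jk}\|_p$. Now $\psi_{jk}$ is the synthesis of a sequence with a single entry $1$, whose norm is $\approx2^{jr}2^{j(1-2/p)}$. Also $(\A\psi_{jk})_{jk}=\|\psi_{jk}\|_2^2\approx1$. This bounds $\Sy$ from below for $p\leq2$, and $\A$ for $p\geq2$.

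Finally, $|h_{j_0}(s)|=1$ and $d_s(\theta)=2^{-s}\binom{2s}{s}^{1/2}\sin^s\theta$. So $|\psi_{j_0k}|\approx s^{-1/4}\sin^s\theta$, and $\|\psi_{j_0k}\|_p\approx s^{-1/4-1/(2p)}$. The corresponding sequence has $\|c_{j_0}^\flat\|_p\approx s^{1-2/p}$. Taking the quotient gives $\|\Sy\|\gtrsim s^{3/(2p)-5/4}$.
\end{proof}

\begin{remark}
In \cite{mixed} the real and imaginary parts of a coefficient are the coefficients of the $E$ and $M$ modes. This uses the fact that the window is real. The property can be kept by replacing each $h_j$ in (\ref{phase}) with the two multipliers $\operatorname{Re}h_j$ and $\operatorname{Im}h_j$. The new system has twice as many elements and is still tight. Since the $d_l$ are real, its kernels are $\operatorname{Re}K_{h_j}$ and $\operatorname{Im}K_{h_j}$, so it obeys the same upper bounds.
\end{remark}

\section{Directions for future research}

Our results give exact orders in the spin, but we have not followed the dependence of the implied constants on $p$ and $q$. For planar $L^p$ spaces the joint order in the spin and in $p$ is known \cite{cdk}, and it would be of interest to find its analogue for $U$. Theorem \ref{opt} concerns Besov spaces only; the optimal isotropic system for Triebel--Lizorkin spaces is not determined here. Finally, the risk bounds of \cite{dgm} rest on the $L^p$ norms of mixed needlets and on their Besov characterization. Corollary \ref{norms} and Theorem \ref{main} show how these two ingredients depend on the spin, and one may ask whether thresholding in the focused system gives better risk bounds when the spin is large.

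\end{document}
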